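\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\title[Sharp stability for critical points of the conformal energy]{Sharp stability for critical points of the conformal energy of maps between spheres in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and let $u\colon\Sn\to\Sn$ be a map of degree $d\ge0$ whose $n$-energy $E(u)$ is close to the infimum $d|\Sn|$ of its homotopy class. We prove that
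\[
E(u)-d|\Sn|\le C\|\tau(u)\|_{L^q(\Sn)}^{\frac n{n-1}},\qquad q>\frac n{n-2},
\]
where $\tau(u)$ is the $n$-tension and $C=C(n,d,q)$. Bubbling is allowed, and the exponent is optimal for every $d$. This extends Topping's inequality for maps of $\mathbb S^2$ to all dimensions. It follows that there is no $n$-harmonic map of degree $d\ge2$ with almost minimal energy, and that the $n$-harmonic map flow from almost minimal data has a unique limit. For balanced data of degree one the flow is regular and converges exponentially to a M\"obius map, which addresses a question of Guerra, Lamy and Zemas \cite[Remark 1.4]{GLZ}.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\Sn\subset\R^{n+1}$ be the unit sphere and let $\sigma=|\Sn|$. The conformal energy and the degree of $u\in W^{1,n}(\Sn;\Sn)$ are
\[
E(u)=\int_{\Sn}h(Du),\qquad h(F):=\Big(\frac{|F|^2}n\Big)^{\frac n2},\qquad
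\deg u=\frac1\sigma\int_{\Sn}\det Du ,
\]
where $Du(x)$ is regarded as a linear map from $T_x\Sn$ to $T_{u(x)}\Sn$. The degree is an integer \cite{BN}. By the arithmetic--geometric mean inequality, $W(F):=h(F)-\det F$ is nonnegative, and it vanishes exactly on the nonnegative multiples of rotations. Hence the \emph{deficit}
\[
\D(u):=E(u)-\sigma\deg u=\int_{\Sn}W(Du)
\]
is nonnegative. We only consider nonnegative degrees, since the others are reached by a reflection. Both $E$ and $\D$ are invariant under precomposition with the group $\M$ of orientation preserving M\"obius maps.

For $n=2$ the deficit vanishes on all rational maps. For $n\ge3$, Liouville's theorem says that $\D(u)=0$ only if $u$ is constant or $u\in\M$; see \cite{IM,GLZ}. In degree $d\ge2$ the infimum $\sigma d$ of the energy is then not attained, and minimizing sequences split into $d$ bubbles.

The critical points of $E$ are the \emph{$n$-harmonic maps}, that is, the weak solutions of
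\begin{equation}\label{EL}
\tau(u):=\dv\big(h'(Du)\big)+n\,h(Du)\,u=0,\qquad h'(F)=\Big(\frac{|F|^2}n\Big)^{\frac{n-2}2}F .
\end{equation}
There are thus two stability problems: one for the deficit, and one for the tension $\tau(u)$.

\subsection{Stability of the conformal energy}
For $n=2$ and degree one, Bernand-Mantel, Muratov and Simon \cite{BMS} proved that $\D(u)$ controls the squared $\dot W^{1,2}$ distance from $u$ to $\M$. Other proofs were given by Hirsch and Zemas \cite{HZ} and, by means of the harmonic map flow, by Topping \cite{T23}. Rupflin \cite{R} found the sharp estimate in higher degree.

Guerra, Lamy and Zemas \cite{GLZ} treated degree one in all dimensions. Using a vector inequality of Figalli and Zhang \cite{FZ}, they showed that
\begin{equation}\label{GLZ-ineq}
\inf_{\phi\in\M}\|Du-D\phi\|_{L^n}^n\le C(n)\D(u).
\end{equation}
In \cite[Remark 1.4]{GLZ} they asked whether the approach of \cite{T23} can be followed for $n\ge3$. In that approach one starts the flow from a map with mean zero, and shows that it never bubbles and that its limit realizes \eqref{GLZ-ineq}.

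\subsection{Stability of the Euler--Lagrange equation}
In dimension two, the basic estimate for almost solutions of \eqref{EL} is due to Topping.

\begin{theorem}[\cite{T97}]\label{Topping}
There are $\delta,C>0$ such that every smooth $u\colon\mathbb S^2\to\mathbb S^2$ with $\D(u)\le\delta$ satisfies $\D(u)\le C\|\tau(u)\|_{L^2}^2$.
\end{theorem}

This is a \L ojasiewicz inequality which survives bubbling. It gives uniqueness of the limit of the harmonic map flow \cite{T97}, and it is the starting point of the quantization estimates in \cite{T04,Wa}.

For $n\ge3$ we know of no estimate of this type, even in degree one. The closest result is the energy gap of Martino, Mazowiecka and Rodiac \cite[Theorem 6.1]{MMR}, which concerns exact free boundary $n$-harmonic maps of degree one on the ball. For the scalar critical equation near a single bubble, sharp estimates were proved by Ciraolo, Figalli and Maggi \cite{CFM} for the Laplacian, and by Liu and Zhang \cite{LZ} for the $p$-Laplacian. An extension of Theorem \ref{Topping} meets three obstacles.

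\smallskip
\noindent\textbf{No complex structure.} For $n=2$ the anticonformal part of $Du$ solves a Cauchy--Riemann equation with source $\tau(u)$. For $n\ge3$ we have to work with the degenerate system \eqref{EL}, whose linearization controls only the $W^{1,2}$ norm.

\smallskip
\noindent\textbf{Critical growth.} Closeness in $W^{1,n}$ does not imply uniform closeness. If \eqref{EL} is tested with $w=u-\phi$, the curvature of the target produces a term $-\int|w|^2|Dw|^n$, which can outweigh the coercive one.

\smallskip
\noindent\textbf{Interaction of bubbles.} In degree $d\ge2$ there is no conformal map to expand around. Where two bubbles meet, the deficit is comparable to the local energy, so the problem is not perturbative there.

\smallskip
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$, $d\ge0$, $\frac n{n-1}<q\le\infty$, and let $\gamma\in(0,1]$ satisfy $\gamma<n-1-\frac nq$. There are $\delta,C>0$, depending only on $n,d,q,\gamma$, with the following property. If $u\colon\Sn\to\Sn$ is a Lipschitz map of degree $d$ with $\D(u)\le\delta$ and $\tau(u)\in L^q$, then there are $\phi^1,\dots,\phi^d\in\M$ such that
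\begin{equation}\label{main-ineq}
\Big\|Du-\sum_{i=1}^dD\phi^i\Big\|_{L^n}^n+\D(u)\le C\|\tau(u)\|_{L^q}^{\frac n{n-\gamma}} .
\end{equation}
For $q>\frac n{n-2}$ one can take $\gamma=1$, and the exponent $\frac n{n-1}$ is optimal for every $d$.
\end{theorem}

The constants do not depend on the Lipschitz constant of $u$. Unlike those of Theorem \ref{Topping}, they are allowed to depend on the degree. For the $L^2$ norm the exponent is larger than one in all dimensions, and it is the optimal one when $n\ge5$. We do not claim optimality when $q\le\frac n{n-2}$.

Weakly $n$-harmonic maps from $\Sn$ to $\Sn$ are of class $C^1$ \cite{MY,S}. Theorem \ref{main} and Liouville's theorem therefore give an energy gap in every homotopy class.

\begin{corollary}\label{gap}
For $n\ge3$ and $d\ge1$ there is $\delta=\delta(n,d)>0$ such that the following holds. If $u\in W^{1,n}(\Sn;\Sn)$ is an $n$-harmonic map of degree $d$ with $E(u)\le\sigma d+\delta$, then $d=1$ and $u\in\M$.
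\end{corollary}

The second consequence concerns the solution of $\partial_tu=\tau(u)$ constructed by Hungerb\"uhler \cite{H}, whose properties are recalled in Section \ref{sec-flow}.

\begin{corollary}\label{flow}
Let $n\ge3$, $d\ge0$, and let $\gamma\in(0,1]$ satisfy $\gamma<\frac n2-1$. There are $\delta,c,C>0$, depending only on $n,d,\gamma$, such that the flow from any $u_0\in W^{1,n}(\Sn;\Sn)$ of degree $d$ with $\D(u_0)\le\delta$ has the following properties.
\begin{enumerate}
\item There is a map $u_\infty$, either constant or M\"obius, such that for all $t>0$
\[
\D(u(t))\le Ct^{-\frac n{n-2\gamma}},\qquad \|u(t)-u_\infty\|_{L^2}\le Ct^{-\frac\gamma{n-2\gamma}}.
\]
In particular, if $d\ge2$ the flow blows up in finite or infinite time.
\item If $d=1$ and $|\int u_0|\le\sigma/2$, then the flow has no singular time, $u_\infty\in\M$, and
\[
\|Du(t)-Du_\infty\|_{L^2}^2+\|Du(t)-Du_\infty\|_{L^n}^n\le Ce^{-ct}\D(u_0)\qquad\text{for all }t\ge0 .
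\]
\end{enumerate}
\end{corollary}

By part (2), the flow behaves in all dimensions as it does in \cite{T23}, and its limit realizes \eqref{GLZ-ineq}. This is not an independent proof of \eqref{GLZ-ineq}, since we expand the energy around $\M$ along the way.

Near a single bubble we use the method of Liu and Zhang \cite[Sections 2--4]{LZ}, which builds on \cite{FZ}. The equation is tested with the distance to the bubble, and a vector inequality is combined with a spectral gap that is stable under nonlinear perturbations. To handle the critical term, we write \eqref{EL} as a conservation law, as is classical for sphere targets \cite{He}, and correct the test field by a Hodge decomposition. Between the bubbles we test with a dilation of the target. This expresses the deficit there as a sum of fluxes through annuli on which $u$ is almost M\"obius. Up to quadratic errors these are also the fluxes of dilations of the domain, which the Pohozaev identity bounds by the tension.

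Section 2 contains the vector inequalities and the first variation formulas, and Section 3 the spectral gap estimate. In Section 4 we decompose a map into bubbles. Theorem \ref{main} is proved in Section 5 and Corollary \ref{flow} in Section 6. Two standard lemmas are proved in the appendix.

\medskip
\noindent\textbf{Notation.} From now on $n\ge3$. The constants $c,C>0$ may change from line to line. Integrals are over $\Sn$ unless stated otherwise, $\|\cdot\|_s$ is the $L^s$ norm, $2^*=\frac{2n}{n-2}$, and $q'$ is the conjugate exponent of $q$. We write $B_\rho(a)$ for geodesic balls, $A_\rho(a)=B_{2\rho}(a)\setminus B_\rho(a)$, and $I=D(\id)$. We set
\[
V(Y)=|Y|^2+|Y|^n,\qquad \N(w)=\int|w|^2+V(Dw).
\]
For $a,b\in\R^{n+1}$, the matrix $a\wedge b\in\mathfrak{so}(n+1)$ is defined by $(a\wedge b)z=(b\cdot z)a-(a\cdot z)b$. The conformal factor of any $g\in\M$ has the form
\begin{equation}\label{factor}
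\omega_g(x)=\frac{1-|\xi|^2}{|x-\xi|^2},\qquad \xi\in\R^{n+1},\ |\xi|<1 .
\end{equation}
We call $\xi$ the \emph{pole} of $g$. A sequence \emph{diverges}, meaning that it leaves every compact subset of $\M$, exactly when its poles approach $\Sn$.

\section{Vector inequalities and first variation formulas}

Let $X,Y\in\R^{(n+1)\times n}$ with $|X|^2=n$, so that $h(X)=1$ and $h'(X)=X$. We always use $X=I$. Define
\[
g_1(Y)=2\big(h(X+Y)-1-X:Y\big),\qquad g_2(Y)=\big(h'(X+Y)-X\big):Y,
\]
and $Q(Y)=h''(X)[Y,Y]=|Y|^2+\frac{n-2}n(X:Y)^2$. Since $|X|$ is constant, a simple substitute for the inequalities in \cite[Lemma 2.1]{FZ} and \cite[Lemma 2.1]{LZ} is enough.

\begin{lemma}\label{vector}
Let $g\in\{g_1,g_2\}$. Then $cV(Y)\le g(Y)\le CV(Y)$ for all $Y$. For every $\kappa>0$ there is $\eta>0$ such that $g(Y)\ge(1-\kappa)Q(Y)$ when $|Y|\le\eta$.
\end{lemma}

\begin{proof}
The quantities $g_1(Y)$ and $g_2(Y)$ are the averages of $h''(X+sY)[Y,Y]$ over $s\in[0,1]$ with the weights $2(1-s)$ and $1$. The second claim follows from the continuity of $h''$. For the first, $h''(F)[Y,Y]$ is comparable to $|F|^{n-2}|Y|^2$, and $|X+sY|\ge c(1+|Y|)$ for all $s$ in a subset of $[0,\frac12]$ of measure at least $c$.
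\end{proof}

Let $v=\id+w$ take values in $\Sn$. At each point $x$ there is a rotation $R$, within distance $C|w(x)|$ of the identity, with $Rx=v(x)$. Both $W$ and $W'=h'-\cof$ vanish at $RI$, and $|W''(F)|\le C|F|^{n-2}$. Since $|w|\le2$, we get
\begin{equation}\label{W-bounds}
W(Dv)\le C\big(|w|^2+V(Dw)\big),\qquad |W'(Dv)|\le C\big(|w|+|Dw|+|Dw|^{n-1}\big).
\end{equation}

For a Lipschitz map $u\colon\Sn\to\Sn$ and an $\mathfrak{so}(n+1)$-valued $1$-form $\alpha\in L^n$, the $1$-form $\alpha u$ takes values in $T_u\Sn$. We set
\[
\LL_u(\alpha)=\int W'(Du):\alpha u,\qquad
T_u=Du^TW'(Du)-W(Du)\,\mathrm{Id}=Du^Th'(Du)-h(Du)\,\mathrm{Id}.
\]
The tensor $T_u$ is symmetric and trace free. The integrals $\LL_u(\alpha)$ and $\int T_u:\nabla X$, for a vector field $X$, are invariant under M\"obius changes of variable. So are the $L^n$ norm of $1$-forms and the $L^{n/2}$ norm of $2$-forms.

\begin{lemma}\label{variation}
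Let $u\colon\Sn\to\Sn$ be Lipschitz and $\Omega\in W^{1,n}(\Sn;\mathfrak{so}(n+1))$. Then
\begin{equation}\label{noether}
\LL_u(D\Omega)=\int h'(Du):(D\Omega)u=\int h'(Du):D(\Omega u).
\end{equation}
If moreover $\tau(u)\in L^q$ with $q'\le n$, then
\begin{equation}\label{dual}
|\LL_u(D\Omega)|\le C\|\tau(u)\|_q\|D\Omega\|_{q'}\le C\|\tau(u)\|_q\|D\Omega\|_n,
\end{equation}
and for every smooth tangent vector field $X$,
\begin{equation}\label{pohozaev}
\int T_u:\nabla X=-\int\tau(u)\cdot(Du\,X).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\Omega$ smooth. Differentiating the constant function $t\mapsto\deg(e^{t\Omega}u)$ at $t=0$ gives $\int\cof Du:(D\Omega)u=0$. Also $Du:\Omega Du=0$, and \eqref{noether} follows. Since $u\cdot\Omega u=0$, the last integral in \eqref{noether} equals $-\int\tau(u)\cdot\Omega u$. Subtracting from $\Omega$ its mean and using the Poincar\'e inequality, we obtain \eqref{dual}.

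Let $u_t$ be the composition of $u$ with the flow of $X$ at time $t$. A change of variables shows that $E(u_t)$ has derivative $\int T_u:\nabla X$ at $t=0$. By the convexity of $h$ and the identity $u\cdot(u_t-u)=-\frac12|u_t-u|^2$,
\[
E(u_t)-E(u)\ge\int h'(Du):D(u_t-u)=-\int\tau(u)\cdot(u_t-u)+O(t^2).
\]
Divide by $t$ and let $t\to0$ from both sides to get \eqref{pohozaev}.
\end{proof}

We also use the Hodge decomposition. If a $1$-form $\alpha$ and its exterior derivative $d\alpha$ are bounded, then $\alpha=D\Omega+\beta$ with $\|\beta\|_{W^{1,s}}\le C_s\|d\alpha\|_s$ for $1<s<\infty$. Since $n\ge3$, we may take $s=\frac n2$ and $s=\frac{2n}{n+2}$. The Sobolev inequality then gives
\begin{equation}\label{hodge}
\|\beta\|_n\le C\|d\alpha\|_{n/2},\qquad \|\beta\|_2\le C\|d\alpha\|_{2n/(n+2)} .
\end{equation}

\section{Spectral gap estimate}

The tangent space $T_{\id}\M$ consists of the conformal Killing fields. For every tangent vector field $X\in W^{1,2}$, Yano's formula \cite{Y} reads
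\begin{equation}\label{yano}
\int Q(DX)-n|X|^2=2\int\Big|\operatorname{sym}\nabla X-\frac{\dv X}n\,\mathrm{Id}\Big|^2 .
\end{equation}
It follows from $|DX|^2=|\nabla X|^2+|X|^2$ and $\int\nabla_iX_j\nabla_jX_i=\int(\dv X)^2-(n-1)|X|^2$. The right-hand side vanishes exactly on $T_{\id}\M$. The resulting gap persists when $Q$ is replaced by $g_1$ or $g_2$.

\begin{lemma}\label{spectral}
There are $\epsilon,c>0$ with the following property. Suppose that $\id+w\in W^{1,n}(\Sn;\Sn)$, that $\|w\|_2\le\epsilon$, and that $w$ is $L^2$-orthogonal to $T_{\id}\M$. Then, for $g\in\{g_1,g_2\}$,
\[
\int g(Dw)-n|w|^2\ge c\,\N(w).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{vector} it suffices to prove that $\int g(Dw)\ge(n+c)\|w\|_2^2$. Otherwise there are $w_k$ as in the statement with $0<\|w_k\|_2\to0$ and $\int g(Dw_k)\le(n+o(1))\|w_k\|_2^2$. The maps $X_k=w_k/\|w_k\|_2$ are bounded in $W^{1,2}$. A subsequence converges weakly to some $X$ which is orthogonal to $T_{\id}\M$ and has $\|X\|_2=1$. Since $x\cdot w_k=-\frac12|w_k|^2$, the field $X$ is tangent.

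For every $\eta>0$ the measure of $\{|Dw_k|>\eta\}$ tends to zero, so $\mathbf 1_{\{|Dw_k|\le\eta\}}DX_k\rightharpoonup DX$ in $L^2$. Lemma \ref{vector} and lower semicontinuity give $(1-\kappa)\int Q(DX)\le n$ for all $\kappa\in(0,1)$. By \eqref{yano}, $X\in T_{\id}\M$, a contradiction.
\end{proof}

\begin{prop}\label{one-bubble}
There are $\epsilon_0,C>0$ such that the following holds for every Lipschitz $v\colon\Sn\to\Sn$ with $\|v-\id\|_{W^{1,n}}\le\epsilon_0$.
\begin{enumerate}
\item There is $\psi\in\M$ with $\|\psi-\id\|_{C^1}\le C\|v-\id\|_2$ and $\N(v\circ\psi-\id)\le C\D(v)$.
\item There is $\Omega\in W^{1,n}(\Sn;\mathfrak{so}(n+1))$ with $\int V(D\Omega)\le C\D(v)$ and $\D(v)\le\LL_v(D\Omega)$.
\end{enumerate}
\end{prop}

Part (1) is a local form of \eqref{GLZ-ineq}. We include its short proof.

\begin{proof}
\textbf{Step 1: the energy.} Let $(X_j)$ be a basis of $T_{\id}\M$. After a change of variables, the map $(\psi,v)\mapsto\big(\int(v\circ\psi)\cdot X_j\big)_j$ is seen to be smooth on $\M\times L^2$. It vanishes at $(\id,\id)$, where its derivative in $\psi$ is invertible. The implicit function theorem gives $\psi$, with the stated bound, such that $w=v\circ\psi-\id$ is orthogonal to $T_{\id}\M$. Composition with $\psi$ changes $\int V(D\Omega)$ by a bounded factor, so we may assume $\psi=\id$ and $\|w\|_{W^{1,n}}\le C\epsilon_0$. For small $\epsilon_0$ we have $\deg v=1$. Note that
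\begin{equation}\label{constraint}
v\cdot w=-x\cdot w=\tfrac12|w|^2,\qquad \int I:Dw=n\int x\cdot w=-\frac n2\int|w|^2 .
\end{equation}
Hence $2\D(v)=\int g_1(Dw)-n|w|^2$, and Lemmas \ref{vector} and \ref{spectral} give
\begin{equation}\label{DN}
c\,\N(w)\le\D(v)\le C\N(w).
\end{equation}

\noindent\textbf{Step 2: the error terms.} Write $\N=\N(w)$, and let $o(1)$ denote quantities that tend to zero with $\epsilon_0$. We claim that
\begin{equation}\label{errors}
\int\mathcal R=o(1)\N,\qquad\text{where }\ \mathcal R:=|w|\big(|w|^2+|Dw|^2+|Dw|^{n-1}\big).
\end{equation}
Let $s=\min\{3,2^*\}>2$. Since $|w|\le2$, we have $\int|w|^3+|w|^n\le C\int|w|^s\le C\N^{s/2}$. Moreover,
\[
\int|w||Dw|^2\le\|w\|_{2^*}\|Dw\|_2\|Dw\|_n\le C\epsilon_0\N,
\]
\[
\int|w||Dw|^{n-1}\le\|w\|_n\|Dw\|_n^{n-1}\le C\N^{1+\frac{s-2}{2n}} .
\]
This proves \eqref{errors}.

\noindent\textbf{Step 3: the test field.} Let $\Omega_0=w\wedge x=v\wedge x$, so that $\Omega_0v=(x\cdot v)v-x$. By \eqref{noether}, \eqref{constraint} and the expansion $h(Dv)=1+h(Dw)+O(|Dw|+|Dw|^{n-1})$,
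\begin{align}
\LL_v(D\Omega_0)&=\int h'(Dv):Dw-\frac n2|w|^2h(Dv)\nonumber\\
&=\int g_2(Dw)-n|w|^2-\frac n2|w|^2h(Dw)+O(\mathcal R).\label{Omega0}
\end{align}
We now cancel the third term. Decompose $Dw\wedge w=D\Omega_1+\beta$. Since $|d(Dw\wedge w)|\le C|Dw|^2$, \eqref{hodge} gives
\[
\|\beta\|_n\le C\epsilon_0\|Dw\|_n,\qquad \|\beta\|_2\le C\epsilon_0\|Dw\|_2 .
\]
Put $\mathcal B(\alpha)=h'(Dv):\alpha v-I:\alpha x$. Applying \eqref{noether} to $v$ and to $\id$, and noting that $\LL_{\id}=0$, we get $\LL_v(D\Omega_1)=\int\mathcal B(D\Omega_1)$. We have
\begin{equation}\label{B-bound}
|\mathcal B(\alpha)|\le C\big(|w|+|Dw|+|Dw|^{n-1}\big)|\alpha| ,
\end{equation}
so $\int|\mathcal B(\beta)|\le C\epsilon_0\N$. Next we check that
\begin{equation}\label{B-main}
\mathcal B(Dw\wedge w)=\frac n2|w|^2h(Dw)+O(\mathcal R).
\end{equation}
Where $|Dw|\le1$, both sides are $O(\mathcal R)$, by \eqref{B-bound}. Where $|Dw|>1$, the term $I:(Dw\wedge w)x$ is $O(\mathcal R)$. Since $v\cdot Dw=-v\cdot I$ is bounded,
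\[
(Dw\wedge w)v=\tfrac12|w|^2Dw+O(|w|),\qquad h'(Dv):Dw=n\,h(Dw)+O(|Dw|^{n-1}),
\]
and \eqref{B-main} follows there as well.

Let $\Omega=\Omega_0+\Omega_1$. By \eqref{errors}, \eqref{Omega0}, \eqref{B-main} and Lemma \ref{spectral}, for small $\epsilon_0$,
\[
\LL_v(D\Omega)=\int\big(g_2(Dw)-n|w|^2\big)+o(1)\N\ge c\,\N .
\]
Also $|D\Omega|\le C(|w|+|Dw|+|\beta|)$, so $\int V(D\Omega)\le C\N$. In view of \eqref{DN}, a fixed multiple of $\Omega$ satisfies (2).
\end{proof}

\section{Decomposition into bubbles}

In this section and the next we pass to subsequences without relabeling. The first two lemmas are standard (compare \cite{GMS} for the first), and are proved in the appendix.

\begin{lemma}\label{compact}
Let $u_k\rightharpoonup u$ weakly in $W^{1,n}(\Sn;\Sn)$. Then $\D(u)\le\liminf\D(u_k)$. Along a subsequence there are a finite set $\Sigma$ and nonzero integers $d_a$ such that
\[
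\det Du_k\rightharpoonup\det Du+\sigma\sum_{a\in\Sigma}d_a\delta_a\qquad\text{as measures}.
\]
If $\D(u_k)\to0$, then $u$ is constant or belongs to $\M$, all $d_a$ are positive, and $u_k\to u$ strongly in $W^{1,n}_{\rm loc}(\Sn\setminus\Sigma)$.
\end{lemma}

We call the points of $\Sigma$ the \emph{atoms}. For $u=\id+w$ define
\[
M(u;a,\rho)=\int_{A_\rho(a)}V(Dw)+V(w/\rho).
\]

\begin{lemma}\label{glue}
There is $\epsilon_1>0$ such that the following holds for $\rho\le\epsilon_1$. In (1) and (2), $u\colon\Sn\to\Sn$ is Lipschitz and $M=M(u;a,\rho)\le\epsilon_1$.
\begin{enumerate}
\item There is a Lipschitz $\tilde u\colon\Sn\to\Sn$, equal to $\id$ in $B_\rho(a)$ and to $u$ outside $B_{2\rho}(a)$, such that $M(\tilde u;a,\rho)\le CM$ and $|\tilde u-\id|\le CM^{1/n}$ on $\{\tilde u\ne u\}$.
\item There is a Lipschitz $\hat u\colon\Sn\to\Sn$, equal to $u$ in $B_\rho(a)$, whose energy outside $B_\rho(a)$ is at most $C(M+\rho^n)$.
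\item Every $f\in W^{1,n}(A_{2\rho}(a))$ has a $W^{1,n}$ extension to $B_{4\rho}(a)$ which is constant in $B_\rho(a)$ and satisfies $\|Df\|_{L^s(A_\rho(a))}\le C\|Df\|_{L^s(A_{2\rho}(a))}$ for $s=2,n$.
\end{enumerate}
\end{lemma}

For the rest of this section, $u_k\colon\Sn\to\Sn$ are Lipschitz maps of degree $d\ge0$ with $\D(u_k)\to0$. Constants may depend on the sequence, but not on $k$.

\begin{lemma}\label{frames}
Along a subsequence there are $\psi_k^1,\dots,\psi_k^d\in\M$ such that $u_k\circ\psi_k^i\rightharpoonup\id$ for all $i$, and $(\psi_k^j)^{-1}\circ\psi_k^i$ diverges for $i\ne j$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Let $d\ge1$. We first apply Hersch's balancing argument. Take the usual family $g_\xi\in\M$, $|\xi|<1$, for which $g_\xi\to\xi_0$ almost everywhere as $\xi\to\xi_0\in\Sn$. The map $\xi\mapsto\frac1\sigma\int u_k\circ g_\xi$ extends continuously to the closed ball with boundary values $u_k$, so it has a zero. We may thus assume $\int u_k=0$. The weak limit is then not constant, so it lies in $\M$. After one more composition, $u_k\rightharpoonup\id$. We set $\psi_k^1=\id$. The atoms satisfy $\sum d_a=d-1$.

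Fix an atom $a$. Choose $\rho_k\to0$ so slowly that $M(u_k;a,\rho_k)\to0$ and $\int_{B_{\rho_k}(a)}\det Du_k\to\sigma d_a$. The maps $\hat u_k$ of Lemma \ref{glue}(2) have degree $d_a<d$ for large $k$, and $\D(\hat u_k)\to0$. The induction hypothesis provides $d_a$ sequences for them. Let $\psi_k$ be one of these.

The maps $\hat u_k\circ\psi_k$ converge to $\id$ strongly away from a finite set, while their energy on $\psi_k^{-1}(\Sn\setminus B_{\rho_k}(a))$ tends to zero. So the measure of this set tends to zero. It follows that $u_k\circ\psi_k\rightharpoonup\id$ and that $\psi_k\to a$ in measure. The latter shows that $\psi_k$ diverges relative to $\psi_k^1$ and relative to the sequences found at the other atoms.
\end{proof}

From now on we assume that $r_k:=\D(u_k)^{1/n}>0$. The next lemma shows that each bubble persists down to the scale $r_k$.

\begin{lemma}\label{holes}
Suppose that $u_k\rightharpoonup\id$. Along a subsequence there are Lipschitz maps $v_k\colon\Sn\to\Sn$ such that $v_k\to\id$ in $W^{1,n}$, $\D(v_k)\le Cr_k^n$, and $v_k=u_k$ outside at most $d$ balls of radius $Cr_k$.
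\end{lemma}

\begin{proof}
Call $\rho$ \emph{admissible} for $k$ if some Lipschitz map $v$ of degree one with $\D(v)\le\rho^n$ agrees with $u_k$ outside at most $d$ balls of radius $\rho$. Applying Lemma \ref{glue}(1) at the atoms, we see that every fixed $\rho>0$ is admissible for large $k$. Let $\rho_k$ be the smallest admissible number of the form $2^jr_k$ with $j\ge0$, and let $v_k$ be a corresponding map. Then $\rho_k\to0$, so $v_k\rightharpoonup\id$. Since $\deg v_k=1$, this sequence has no atoms and converges strongly. It remains to rule out that $\rho_k/r_k\to\infty$. Assuming this, we show that $\rho_k/2$ is admissible.

By Proposition \ref{one-bubble}(1), after precomposing $u_k$ and $v_k$ with M\"obius maps tending to $\id$, we have $\N(v_k-\id)\le C\rho_k^n$. Grouping nearby balls, we may assume that $v_k=u_k$ outside balls $B_{K\rho_k}(a_k)$ with $K$ fixed, whose centers have mutual distances $\gg\rho_k$.

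\noindent\textbf{Step 1: blow-up in domain and target.} Fix one sequence of centers $a_k$. Let $\pi_k\colon\Sn\to\R^n\cup\{\infty\}$ be a stereographic projection with $\pi_k(a_k)=0$ and $\pi_k(-a_k)=\infty$, scaled to have conformal factor $1/\rho_k$ at $a_k$. Regard $U_k=\pi_k\circ u_k\circ\pi_k^{-1}$ as a self-map of the round sphere $\R^n\cup\{\infty\}$. It has degree $d$, and $\D(U_k)\le C\rho_k^{-n}r_k^n\to0$. By Lemma \ref{compact}, $U_k$ converges weakly and almost everywhere to a map $U$ which is constant or M\"obius.

The Sobolev inequality gives $\int|v_k-\id|^{2^*}\le C\rho_k^{n2^*/2}=C\rho_k^{n+2^*}$. Rescaling and using Fatou's lemma, we get
\[
\int_{\{|z|>2K\}}|U(z)-z|^{2^*}dz<\infty .
\]
So $U$ is not constant and fixes $\infty$. It is thus affine, and the same bound forces $U=\id$.

\noindent\textbf{Step 2: smaller holes.} Choose $L>2K$ such that $(U_k)$ has no atom on $\{|z|=L\}$. Apply Lemma \ref{glue}(1) to $U_k$, with a small fixed radius, at each atom in $\{|z|<L\}$. The new maps $U_k'$ converge to $\id$ strongly on $\{|z|<L\}$. On $\{U_k'\ne U_k\}$ they take values in a bounded subset of $\R^n$, and their deficit there tends to zero. Do this for every center, and transfer the modifications back to $u_k$. We obtain maps $v_k'$ which differ from $u_k$ only in balls of radius at most $\rho_k/4$, and
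\[
\D(v_k')\le r_k^n+o(\rho_k^n)=o(\rho_k^n).
\]

We claim that $\deg v_k'=1$. The maps $v_k$ and $v_k'$ agree outside the disjoint balls $B=\pi_k^{-1}(\{|z|<L\})$. Fix $L'>L$. By the area formula, for large $k$ the sets $\pi_k(v_k(\overline B))$ and $\pi_k(v_k'(\overline B))$ meet $\{|z|<L'\}$ in Euclidean volume at most $C$, with $C$ independent of $L'$. For the first set this follows from $\int_B|Dv_k|^n\le C\rho_k^n$, and for the second from the strong convergence of $U_k'$. Taking $L'$ large, we find a point omitted on $\overline B$ by both maps. So they are homotopic on $\overline B$ relative to $\partial B$, and the claim follows.

Each modification lowered the degree by at least one, so there are at most $d-1$ new balls. Undoing the initial precomposition, we conclude that $\rho_k/2$ is admissible for large $k$. This is a contradiction.
\end{proof}

\begin{prop}\label{decomposition}
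Along a subsequence there are $K\ge1$ and, for $i=1,\dots,d$, maps $\psi_k^i\in\M$, Lipschitz maps $v_k^i=\id+w_k^i\colon\Sn\to\Sn$, and sets $\Sigma_k^i\subset\Sn$ of fixed finite cardinality, with the following properties. We omit the index $k$, and set
\[
\phi^i=(\psi^i)^{-1},\qquad G^i=\psi^i\Big(\Sn\setminus\bigcup_{a\in\Sigma^i}B_{Kr}(a)\Big).
\]
\begin{enumerate}
\item $u=v^i\circ\phi^i$ on $G^i$, and $\N(w^i)\le Cr^n$.
\item The points of $\Sigma^i$ have mutual distances $\gg r$.
\item If $j\ne i$, then $G^j\subset\psi^i(B_{Kr}(a))$ for some $a\in\Sigma^i$. In particular the $G^i$ are disjoint.
\item $\|Du\|_{L^n(\Sn\setminus\bigcup G^i)}+\|Du-\sum_iD\phi^i\|_n\le Cr$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\psi^i$ from Lemma \ref{frames}, apply Lemma \ref{holes} to $u\circ\psi^i$, and adjust $\psi^i$ by Proposition \ref{one-bubble}(1). Then $\N(w^i)\le Cr^n$, and $u\circ\psi^i=v^i$ outside at most $d$ balls of radius $Cr$. We call these balls the holes of $i$.

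Let $i\ne j$ and $g=\phi^j\circ\psi^i$. Let $\xi$ be the pole of $g$, and put $\lambda=1-|\xi|\to0$ and $b=\xi/|\xi|$. By \eqref{factor}, the annulus $F=\{\frac14\le\omega_g\le\frac12\}$ has measure at least $c\lambda^{n/2}$. The holes of $i$, and the preimages under $g$ of the holes of $j$, meet $F$ in a set of measure at most $Cr^n$. On the rest of $F$ we have $v^i=v^j\circ g$, and hence almost everywhere
\[
\tfrac12\le|I-Dg|\le|Dw^i|+|D(w^j\circ g)| .
\]
Integrating the $n$-th power gives $|F|\le Cr^n$, that is, $\lambda\le Cr^2$. Therefore $g(\Sn\setminus B_r(b))$ is a closed ball of volume at most $C\lambda^nr^{-n}\le Cr^n$. We add $B_r(b)$ to the holes of $i$, and this ball to the holes of $j$. After doing so for all pairs and grouping nearby holes, (1)--(3) hold.

The energy of $u$ on $G^i$ is at least $E(v^i)-Cr^n\ge\sigma-Cr^n$, while $E(u)=\sigma d+r^n$. This bounds the first term in (4). For the second, note in addition that $\|Du-D\phi^i\|_{L^n(G^i)}\le Cr$ and $\|D\phi^i\|_{L^n(\Sn\setminus G^i)}\le Cr$.
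\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
If $\D(u)=0$, the claim follows from Liouville's theorem. Suppose that the theorem fails. Then there are $u_k$ with $0<r_k=\D(u_k)^{1/n}\to0$ for which \eqref{main-ineq} fails with $C=k$. We apply Proposition \ref{decomposition} and omit the index $k$. By part (4), the left-hand side of \eqref{main-ineq} is at most $Cr^n$. So $\tau=\tau(u)$ satisfies
\begin{equation}\label{small-tension}
\|\tau\|_q=o(r^{n-\gamma}).
\end{equation}
Fix a large integer $N$. We shall prove that, along a subsequence,
\begin{equation}\label{goal}
r^n=\D(u)\le CN^{-1/2}r^n+o(r^n),
\end{equation}
which is absurd. Here and below $C$ is independent of $k$ and $N$, while $C_N$ and the terms $o(\cdot)$ may depend on $N$. An \emph{end} is a pair $(i,a)$ with $a\in\Sigma^i$. The number of ends is fixed, and we may assume that all the points $a$ converge. If $d=0$ there are no ends, and only Step 4 is needed.

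\medskip
\noindent\textbf{Step 1: choice of the annuli.} Let $\rho_l=4^lKr$ for $1\le l\le N$. For large $k$ the balls $B_{4\rho_N}(a)$, $a\in\Sigma^i$, are disjoint. For each end,
\begin{equation}\label{sum}
\sum_{l=1}^NM(v^i;a,\rho_l)\le Cr^n .
\end{equation}
Indeed, let $m_l=\rho_l^{-2}\int_{A_{\rho_l}(a)}|w^i|^2$. Hardy's inequality gives $\sum_lm_l\le C\N(w^i)\le Cr^n$. By the Poincar\'e inequality,
\[
\rho_l^{-n}\int_{A_{\rho_l}(a)}|w^i|^n\le C\int_{A_{\rho_l}(a)}|Dw^i|^n+Cm_l\big(m_l\rho_l^{-n}\big)^{\frac n2-1}.
\]
Since $m_l\rho_l^{-n}\le C$, we obtain \eqref{sum}.

For each end consider the conformal Killing field
\[
Z_a(y)=(y\wedge a)y=(a\cdot y)y-a,
\]
which generates the dilations about $a$. Let $\mu\in\M$ be its flow at time $\log(1/r)$, and let $\theta=\psi^i\circ\mu^{-1}$. As $k\to\infty$, the sets $\mu(A_{\rho_l}(a))$ converge to pairwise disjoint closed annuli. We may assume that the pole of $\theta$ converges to a point $\xi$ of the closed unit ball. At most one of the limit annuli contains $\xi$, and we discard its index $l$.

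Do this for all ends. If $N$ is large, at least $N/2$ indices remain. By \eqref{sum} we can choose one of them, independent of $k$ along a subsequence, such that $\rho:=\rho_l$ satisfies
\begin{equation}\label{M-small}
M:=\sum_{(i,a)}M(v^i;a,\rho)\le\frac CNr^n .
\end{equation}
Note that $r\le\rho\le C_Nr$. Let $\zeta_a$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B_\rho(a)$ and to $0$ outside $B_{2\rho}(a)$, with $|D\zeta_a|\le C/\rho$.

\medskip
\noindent\textbf{Step 2: the deficit on the bubbles.} Fix $i$. Apply Lemma \ref{glue}(1) to $v^i$ with radius $\rho$ at every $a\in\Sigma^i$, and call the result $\tilde v$. Then $\tilde v\to\id$ in $W^{1,n}$, and $\D(\tilde v)\le Cr^n$ by \eqref{W-bounds}. Proposition \ref{one-bubble}(2) gives $\Omega$ with
\[
\int V(D\Omega)\le Cr^n,\qquad \D(\tilde v)\le\LL_{\tilde v}(D\Omega).
\]
By Lemma \ref{glue}(3) there is $\tilde\Omega$, equal to $\Omega$ outside the balls $B_{2\rho}(a)$ and constant on each $B_\rho(a)$, with $\int V(D\tilde\Omega)\le Cr^n$.

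The integrands of $\LL_{\tilde v}(D\Omega)$ and $\LL_{u\circ\psi^i}(D\tilde\Omega)$ agree outside the balls $B_{2\rho}(a)$. Both vanish in the balls $B_\rho(a)$, because $W'(D\tilde v)=0$ and $D\tilde\Omega=0$ there. On the annuli we use \eqref{W-bounds} and H\"older's inequality, and find
\[
\big|\LL_{\tilde v}(D\Omega)-\LL_{u\circ\psi^i}(D\tilde\Omega)\big|\le C\big(M^{\frac12}r^{\frac n2}+M^{\frac{n-1}n}r\big)\le CN^{-1/2}r^n .
\]
By conformal invariance, \eqref{dual} and \eqref{small-tension}, we have $|\LL_{u\circ\psi^i}(D\tilde\Omega)|\le C\|\tau\|_q\,r=o(r^n)$. Hence
\begin{equation}\label{on-bubbles}
\int_{\Sn\setminus\bigcup_aB_\rho(a)}W(Dv^i)\le\D(\tilde v)+CM\le CN^{-1/2}r^n+o(r^n).
\end{equation}

\medskip
\noindent\textbf{Step 3: the Pohozaev fluxes.} We claim that for each end
\begin{equation}\label{flux}
P_{i,a}:=\int_{A_\rho(a)}T_{v^i}:(Z_a\otimes D\zeta_a)=o(r^n).
\end{equation}
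The tensor $T_{u\circ\psi^i}$ is symmetric and trace free, and $Z_a$ is conformal. So $P_{i,a}=\int T_{u\circ\psi^i}:\nabla X$ both for $X=\zeta_aZ_a$ and for $X=(\zeta_a-1)Z_a$. The images under $\mu$ of the two supports lie in two closed balls, whose limits intersect in the chosen limit annulus. One of these limits does not contain $\xi$. We choose the corresponding $X$, so that $\omega_\theta\le C_N$ on $\mu(\operatorname{supp}X)$ by \eqref{factor}.

The field $Z_a$ is invariant under $\mu$, and $|Z_a|\le1$. We apply \eqref{pohozaev} to the pushforward of $X$ by $\psi^i$, use H\"older's inequality, and change variables by $\theta$. This gives
\begin{equation}\label{flux-holder}
|P_{i,a}|\le C_N\|\tau\|_q\|D(u\circ\theta)\|_{q'} .
\end{equation}

Let $g^j=\phi^j\circ\theta$. The set $\mu(A_{Kr}(a))$ has measure at least $c$, and $g^j$ maps it into a ball of radius $2Kr$. This is clear for $j=i$, and follows from Proposition \ref{decomposition}(3) for $j\ne i$. So $\min\omega_{g^j}\le Cr$, and the pole $\xi^j$ of $g^j$ satisfies $\lambda_j:=1-|\xi^j|\le Cr$. Since $|z-\xi^j|\ge\lambda_j$ on $\Sn$ and $\gamma\le1$,
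\[
\omega_{g^j}(z)\le\frac{2\lambda_j}{|z-\xi^j|^2}\le\frac{Cr^\gamma}{|z-\xi^j|^{1+\gamma}} .
\]
The assumption on $\gamma$ says that $(1+\gamma)q'<n$, so $\|Dg^j\|_{q'}\le Cr^\gamma$. By Proposition \ref{decomposition}(4) and conformal invariance, $\|D(u\circ\theta)-\sum_jDg^j\|_n\le Cr$. Therefore $\|D(u\circ\theta)\|_{q'}\le Cr^\gamma$, and \eqref{flux} follows from \eqref{flux-holder} and \eqref{small-tension}.

\medskip
\noindent\textbf{Step 4: the deficit between the bubbles.} Define
\[
\chi=1-\sum_{i=1}^d\Big(1-\sum_{a\in\Sigma^i}\zeta_a\Big)\circ\phi^i,\qquad
\alpha=\chi\,Du\wedge u+\sum_{(i,a)}(u\wedge a)\,D(\zeta_a\circ\phi^i).
\]
The $i$-th summand in $\chi$ is supported in $G^i$, so $0\le\chi\le1$. Both $\chi$ and $\alpha$ vanish on the sets $\widehat G^i=\psi^i\big(\Sn\setminus\bigcup_aB_{2\rho}(a)\big)$. Let $H=\Sn\setminus\bigcup_i\widehat G^i$. Proposition \ref{decomposition} gives $\|Du\|_{L^n(H)}\le C\rho$.

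Where $\chi$ is locally equal to $1$, we have $|d\alpha|\le C|Du|^2$. Near $A_\rho(a)$,
\[
(\psi^i)^*\alpha=D(\zeta_a\,v^i\wedge a)+\zeta_a\,Dv^i\wedge(v^i-a),
\]
and the $L^n(A_\rho(a))$ norms of $Dv^i$ and $(v^i-a)/\rho$ are at most $C\rho$. Since $v^i\wedge a=(v^i-a)\wedge a$, it follows that
\[
\|\alpha\|_n\le C\rho,\qquad\|d\alpha\|_{n/2}\le C\rho^2 .
\]
By \eqref{hodge} there is $\Omega$ with $\|\alpha-D\Omega\|_n\le C\rho^2$.

We can arrange that $D\Omega=0$ outside $H$. Indeed, $\|D\Omega\|_{L^n(\widehat G^i)}\le C\rho^2$. Applying Lemma \ref{glue}(3) to $\Omega\circ\psi^i$, we find $\Omega^i$ with $\|D\Omega^i\|_n\le C\rho^2$ which equals $\Omega$ on $\widehat G^i$ and is constant on each $\psi^i(B_\rho(a))$. In particular it is constant on $\widehat G^j$ for $j\ne i$. We replace $\Omega$ by $\Omega-\sum_i\Omega^i$. Now \eqref{dual} and \eqref{small-tension} yield
\begin{equation}\label{L-alpha}
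|\LL_u(\alpha)|\le|\LL_u(D\Omega)|+C\int_H|Du|^{n-1}|\alpha-D\Omega|\le C\|\tau\|_q\,\rho+C\rho^{n+1}=o(r^n).
\end{equation}

On the other hand, $(Du\wedge u)u=Du$ and $W'(F):F=nW(F)$. Thus
\begin{equation}\label{dilation}
\LL_u(\alpha)=n\int\chi W(Du)+\sum_{(i,a)}\int_{A_\rho(a)}W'(Dv^i):\big(Z_a(v^i)\otimes D\zeta_a\big).
\end{equation}
We compare each integral in this sum with
\[
P_{i,a}=\int_{A_\rho(a)}W'(Dv^i):\big((Dv^iZ_a)\otimes D\zeta_a\big)-W(Dv^i)\,Z_a\cdot D\zeta_a .
\]
On $A_\rho(a)$ we have $|Z_a|\le C\rho$ and $Dv^iZ_a=Z_a+Dw^iZ_a$, so
\[
|Z_a(v^i)-Dv^iZ_a|\,|D\zeta_a|\le C\big(|w^i|/\rho+|Dw^i|\big).
\]
By \eqref{W-bounds} and Young's inequality, the two integrals differ by at most $CM$. From \eqref{M-small}, \eqref{flux}, \eqref{L-alpha} and \eqref{dilation} we conclude that
\[
\int\chi W(Du)\le\frac CNr^n+o(r^n).
\]
The integral $\int(1-\chi)W(Du)$ is bounded by the sum over $i$ of the left-hand sides of \eqref{on-bubbles}. This proves \eqref{goal}, and hence \eqref{main-ineq}.

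\medskip
\noindent\textbf{Step 5: optimality.} Identify the target with $\R^n\cup\{\infty\}$ by stereographic projection. For $d\ge1$ let $f=\sum_{j=1}^d\eta_jf_j$. Here $f_j$ is an orientation preserving M\"obius map with $f_j(x_j)=\infty$, the points $x_j$ are distinct, and the $\eta_j$ are smooth cutoffs with small disjoint supports, equal to $1$ near $x_j$. For $d=0$ let $f\colon\Sn\to\R^n$ be smooth and nonconstant. In both cases $\deg f=d$, and $\D(f)>0$ by Liouville's theorem.

The maps $u_\epsilon=\epsilon f$ are M\"obius in fixed neighborhoods of the $x_j$, where $W(Du_\epsilon)$ and $\tau(u_\epsilon)$ vanish. Outside these neighborhoods $f$ is bounded in $C^2$. So, as $\epsilon\to0$,
\[
c\epsilon^n\le\D(u_\epsilon)\le C\epsilon^n,\qquad\|\tau(u_\epsilon)\|_\infty\le C\epsilon^{n-1}.
\]
Hence no exponent larger than $\frac n{n-1}$ is possible.
\end{proof}

\section{Proof of Corollary \ref{flow}}\label{sec-flow}

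We recall the result of Hungerb\"uhler \cite{H}, up to a constant rescaling of time. For every $u_0\in W^{1,n}(\Sn;\Sn)$ there is a global weak solution of $\partial_tu=\tau(u)$ with $u(0)=u_0$ and $\partial_tu\in L^2(\Sn\times(0,\infty))$. It is weakly continuous in time with values in $W^{1,n}$. Its gradient $Du$ is continuous for $t>0$, except at finitely many singular times $T_1<\dots<T_m$. At each of these the energy drops by at least a fixed amount $\epsilon_*(n)>0$, and the flow is restarted from the weak limit $u(T_j)$. With $T_0=0$, one has $E(u(t))\le E(u(T_j))$ for $t\ge T_j$.

\begin{proof}[Proof of Corollary \ref{flow}]
Write $\D(t)=\D(u(t))$. Between singular times the degree is constant, and $\dv h'(Du)=\partial_tu-nh(Du)u$ is locally square integrable. The chain rule for convex functionals \cite[Lemme 3.3]{B} shows that $\D(t)$ is locally absolutely continuous there, with
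\begin{equation}\label{dissipation}
\D'(t)=-\|\partial_tu\|_2^2=-\|\tau(u)\|_2^2 .
\end{equation}
As $t\downarrow T_j$, weak continuity and the energy inequality give $u(t)\to u(T_j)$ strongly. By Lemma \ref{compact}, $\D(T_j)\le\liminf_{t\uparrow T_j}\D(t)$. So $\D(t)$ is nonincreasing. If $\delta<\sigma$, the identity $\sigma\deg u=E(u)-\D(u)$ shows that $0\le\deg u(t)\le d$ for all $t$.

\medskip
\noindent\textbf{Part (1).} Choose $\delta$ so that Theorem \ref{main} applies with $q=2$ in the degrees $0,\dots,d$. Then $\D(t)^{1-\gamma/n}\le C\|\partial_tu\|_2$ for almost every $t$. As long as $\D(t)>0$, \eqref{dissipation} gives
\[
\D'\le-c\,\D^{2-\frac{2\gamma}n},\qquad \|\partial_tu\|_2\le-C\big(\D^{\gamma/n}\big)' .
\]
Once $\D(t)=0$ the flow is stationary. Integrating, we get
\begin{equation}\label{length}
\D(t)\le Ct^{-\frac n{n-2\gamma}},\qquad\int_t^\infty\|\partial_su\|_2\,ds\le C\D(t)^{\gamma/n}.
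\end{equation}
So $u(t)$ converges at the stated rate in $L^2$, and weakly in $W^{1,n}$, to a map $u_\infty$. By Lemma \ref{compact} this map is constant or M\"obius. If $Du$ stays bounded for positive times, the degree passes to the limit, which is impossible for $d\ge2$.

\medskip
\noindent\textbf{Part (2).} For small $\delta$, \eqref{length} gives $|\int u(t)|\le\frac34\sigma$ for all $t$. By the Poincar\'e inequality, $E(u(t))$ is then bounded below by a positive dimensional constant. This excludes degree zero if $\delta$ is small. Hence $\sigma\le E(u(t))\le\sigma+\delta$, and there are no singular times if $\delta<\epsilon_*$.

The set $\M_0=\{\phi\in\M:|\int\phi|\le\frac34\sigma\}$ is compact. Consider any sequence of maps of degree one, with $|\int u_k|\le\frac34\sigma$ and $\D(u_k)\to0$. By Lemma \ref{compact} a subsequence converges weakly to an element of $\M_0$, without atoms, and hence strongly. So for small $\delta$ and every $t>0$, Proposition \ref{one-bubble} applies to $u(t)\circ\phi^{-1}$ for some $\phi\in\M_0$. We obtain $\phi_t$ in a fixed compact subset of $\M$, and $\Omega_t$, such that
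\[
\N(u(t)-\phi_t)+\|D\Omega_t\|_2^2\le C\D(t),\qquad \D(t)\le\LL_{u(t)}(D\Omega_t).
\]
By \eqref{dual} with $q=2$, we have $\D(t)\le C\|\partial_tu\|_2^2$. Arguing as for \eqref{length}, we find
\[
\D(t)\le e^{-ct}\D(0),\qquad\|u(t)-u_\infty\|_2^2\le C\D(t).
\]
In particular $u_\infty\in\M_0$ and $\|\phi_t-u_\infty\|_2^2\le C\D(t)$. On compact subsets of $\M$ the $L^2$ and $C^1$ distances are equivalent, so $\N(u(t)-u_\infty)\le C\D(t)$. This proves the estimate for $t>0$, and the case $t=0$ follows by letting $t\downarrow0$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{compact} and \ref{glue}}

\begin{proof}[Proof of Lemma \ref{compact}]
Pass to a subsequence along which $\D(u_k)$ tends to its lower limit, the measures $|Du_k|^n$ converge, and $\det Du_k-\det Du$ converges to a signed measure $\nu$. Fix $x\in\Sn$. For almost every $s\in(0,1)$ the ball $B=B_s(x)$ satisfies $\nu(B)=\lim\int_B(\det Du_k-\det Du)$. By Fatou's lemma we may also assume that a further subsequence is bounded in $W^{1,n}(\partial B)$ and converges to $u$ uniformly on $\partial B$.

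Join $u_k|_{\partial B}$ to $u|_{\partial B}$ along shortest geodesics. The Jacobian integral of this homotopy is at most
\[
C\sup_{\partial B}|u_k-u|\int_{\partial B}\big(|Du_k|+|Du|\big)^{n-1}\to0 .
\]
Together with $u_k|_B$ and $u|_B$, it defines a $W^{1,n}$ map on a topological sphere, which has an integer degree. So $\nu(B)\in\sigma\mathbb Z$.

Letting $s\to0$ shows that $\nu(\{x\})\in\sigma\mathbb Z$, so $\nu$ has finitely many atoms. Its nonatomic part vanishes on arbitrarily small balls about every point. It is therefore zero, by the Besicovitch differentiation theorem.

If $\eta$ is continuous, $0\le\eta\le1$ and $\eta=0$ on $\Sigma$, then
\[
\int\eta\det Du_k\to\int\eta\det Du,\qquad\int\eta\,h(Du)\le\liminf\int\eta\,h(Du_k).
\]
This gives $\D(u)\le\liminf\D(u_k)$. If $\D(u_k)\to0$, then $\D(u)=0$, and Liouville's theorem applies. In this case $h(Du_k)\rightharpoonup h(Du)+\sigma\sum d_a\delta_a$. Hence $d_a>0$, and the uniform convexity of $L^n$ gives strong convergence away from $\Sigma$.
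\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
Choose $s\in(\frac54\rho,\frac74\rho)$ with $\rho\int_{\partial B_s(a)}V(Dw)+V(w/\rho)\le CM$. Morrey's inequality on this $(n-1)$-dimensional sphere gives $\sup_{\partial B_s(a)}|w|\le CM^{1/n}$. Extend the traces of $w$ and $u$ on $\partial B_s(a)$ to maps $\bar w$ and $\bar u$ on $A_\rho(a)$ which are constant along the geodesics issuing from $a$. Let $\Pi(z)=z/|z|$.

For (1), set $\tilde u=u$ outside $B_s(a)$ and $\tilde u=\Pi(\id+\eta\bar w)$ inside. Here $\eta$ is a radial cutoff with $\eta=0$ on $B_\rho(a)$, $\eta=1$ on $\partial B_s(a)$ and $|D\eta|\le C/\rho$. In $B_s(a)\setminus B_\rho(a)$ we have $|\tilde u-\id|\le C|\bar w|$ and $|D\tilde u-I|\le C(|D\bar w|+|\bar w|/\rho)$, which gives the estimates.

For (2), set $\hat u=u$ in $B_s(a)$ and $\hat u=\Pi(a+\eta(\bar u-a))$ outside. This time $\eta=1$ on $\partial B_s(a)$ and $\eta=0$ outside $B_{2\rho}(a)$. The estimate follows from $|\bar u-a|\le|\bar w|+2\rho$.

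For (3), let $\bar f$ be the mean of $f$ on $A_{2\rho}(a)$. Transfer $f$ to a function $f^*$ on $A_\rho(a)$ by a radial bi-Lipschitz reflection which fixes $\partial B_{2\rho}(a)$. Extend $f$ by $\bar f+\eta(f^*-\bar f)$, with $\eta=0$ on $B_\rho(a)$ and $\eta=1$ on $\partial B_{2\rho}(a)$, and apply the Poincar\'e inequality.
\end{proof}

\end{document}
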